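\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\RD}{\mathbb{R}\mathrm{Div}^d(\Gamma)}
\newcommand{\RDP}{\mathbb{R}\mathrm{Div}_+^d(\Gamma)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gmin}{\Gamma_{\mathrm{min}}}
\newcommand{\Gneg}{\Gamma_{-}}
\newcommand{\ltot}{l_{\mathrm{tot}}}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

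\title{Reduced Divisors beyond Tropical Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Luo proved that a compact tropically convex set $T$ of effective $\mR$-divisors on a metric graph contains a unique reduced divisor with respect to each effective $\mR$-divisor of the same degree. We determine all compact sets with this property. They form a strictly larger class, to which the local criteria for reduced divisors extend. We then prove that $T$ is tropically convex exactly when its canonical projection is nonexpansive, with no compactness assumption and with a sharp estimate for every other Lipschitz constant. Finally, we show that computing reduced divisors in complete linear systems on metric graphs is polynomial-time equivalent to solving mean-payoff games.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations and terminologies}
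Throughout, $\Gamma$ is a compact connected metric graph of total length $\ltot>0$. An \emph{$\mR$-divisor} is a finite real linear combination of points of $\Gamma$, and a \emph{$\mZ$-divisor} is one with integer coefficients. For $d>0$, we write $\RD$ for the set of $\mR$-divisors of degree $d$ and $\RDP$ for the effective ones. A continuous piecewise-affine function is \emph{rational} if its slopes are integers. The complete linear system of a $\mZ$-divisor $D$ is denoted by $|D|$.

For a bounded function $f$, put $\cN(f)=f-\inf f$, $\|f\|=\sup f-\inf f$ and $f^+=\max(f,0)$. For a continuous function $f$ on $\Gamma$, let $\Gmin(f)$ be the set where $f$ attains its minimum and $\Gneg(f)$ the set where $f$ is negative.

\subsection{Overview}
Reduced divisors are the basic tool in the Riemann--Roch theory of graphs \cite{BN07}, a theory which extends to metric graphs \cite{GK08,MZ08}. Baker and Shokrieh \cite{BS13} described the $q$-reduced divisor of $|D|$ as the minimizer of a potential-theoretic function. Luo extended that function to a function $\cB(D-E)$ of two $\mR$-divisors. His main theorem \cite[Theorem~5.3]{L13} states that if $T\subseteq\RDP$ is compact and tropically convex, then for every $E\in\RDP$ the function $\cB(\star-E)$ has a unique minimizer $T_E$ on $T$. He also showed that the \emph{canonical projection} $E\mapsto T_E$ is nonexpansive.

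The strongest later version known to us is in \cite{L18}. There $\Gamma$ is replaced by a topological space, and the same element $T_E$ is shown to minimize all the $L^p$-analogues $\cB_p$ of $\cB=\cB_1$. Compactness and tropical convexity are still assumed. The closely related projections of Cohen, Gaubert and Quadrat \cite{CGQ04} and of Develin and Sturmfels \cite{DS04} also have tropically convex targets.

These theorems give sufficient conditions only. Nor do they say how hard it is to find $|D|_E$ from $D$ and $E$. On finite graphs, $q$-reduced divisors can be computed in polynomial time \cite{BS13}, but turning a metric graph into a finite graph by subdivision is exponential in the bit size of the lengths. The metric version of Dhar's algorithm is known to terminate \cite{L11,B14}, and an algorithm for the rank with an exponential bound is given in \cite{HKN13}.

We improve Luo's theorem in the following ways.
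\begin{enumerate}
\item Tropical convexity can be replaced by a strictly weaker condition, \emph{tropical convexity on average}, and this condition is necessary as well as sufficient (Theorem~\ref{thm:main}).
\item If the canonical projection onto an arbitrary set $T$ exists and is $L$-Lipschitz, then the tropical convex hull of $T$ lies within distance $(1-1/L)\diam T$ of $T$. The constant is optimal for all $\Gamma$, $d$ and $L$. In particular, nonexpansiveness characterizes tropical convexity (Theorem~\ref{thm:lipschitz}).
\item The theorem of \cite{L18} has a converse: for compact $T$, tropical convexity follows as soon as the unique $\cB$-minimizers also minimize $\cB_p$ for a single $p>1$ (Theorem~\ref{thm:Bp}).
\item Computing $|D|_E$ is polynomial-time equivalent to solving mean-payoff games. This holds already for conventional reduced divisors, and for deciding whether $|D|$ is empty (Theorem~\ref{thm:games}).
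\end{enumerate}

Section~\ref{S:potential} recalls the potential theory we need. The first three theorems are stated in Section~\ref{S:average}. Section~\ref{S:minimizers} develops the tools for them in the generality of \cite{L18}, and Section~\ref{S:revisit} completes the proofs and gives the extremal examples. Section~\ref{S:games} treats complete linear systems.

\section{Potential theory and $\cB$-functions} \label{S:potential}
The definitions in this section are those of \cite{L13,L18}, up to normalization.

Let $\mu$ be the length measure of $\Gamma$ divided by $\ltot$. For a continuous piecewise-affine function $f$, the coefficient of the divisor $\Delta f$ at a point is minus the sum of the outgoing slopes of $f$ there. For an $\mR$-divisor $F$ of degree zero, let $f_F$ be the unique such function with
$$\Delta f_F=F\quad\text{and}\quad\int f_F\,d\mu=0.$$
For $1\leqslant p\leqslant\infty$, put $\cB_p(F)=\|\cN(f_F)\|_{L^p(\mu)}$ and $\cB=\cB_1$. The metric on $\RD$ is $\rho(D,E)=\|f_{D-E}\|=\cB_\infty(D-E)$.

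The \emph{tropical segment} between $D_1$ and $D_2$ consists of the divisors $D_1+\Delta\min(c,f_{D_2-D_1})$ with $c\in\mR$. A set is \emph{tropically convex} (\emph{t-convex}) if it contains the tropical segment between any two of its elements, and $\tconv(T)$ is the smallest t-convex set containing $T$. We use the following facts from \cite[Sections 3 and 4]{L13}.
\begin{enumerate}
\item $\RDP$ is t-convex.
\item Complete linear systems are compact and t-convex.
\item For $D,D_1,D_2\in\RDP$, we have $D\in\tconv(D_1,D_2)$ if and only if
\begin{equation} \label{eq:segment}
\Gmin(f_{D_1-D})\cup\Gmin(f_{D_2-D})=\Gamma.
\end{equation}
\end{enumerate}

More generally, let $X$ be a topological space with a Borel probability measure $\mu$ which is positive on nonempty open sets. Let $\cC$ be the Banach space of bounded continuous functions on $X$, and let $\cH$ be the subspace of functions with integral zero. On $\cH$, the norm $\|\cdot\|$ is equivalent to the uniform norm. Every nonzero element of $\cH$ takes both signs. For $h\in\cC$, put $\cB_p(h)=\|\cN(h)\|_{L^p(\mu)}$ and $\cB=\cB_1$. Then
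\begin{equation} \label{eq:sup}
\cB(u-g)=\sup(g-u)-\int g\,d\mu\qquad(u\in\cH,\ g\in\cC).
\end{equation}
For $T\subseteq\cH$, let $\hat T=\{u+c:u\in T,\ c\in\mR\}$. We call $T$ t-convex if $\hat T$ is closed under the pointwise minimum of two functions. Thus $\widehat{\tconv(T)}$ is the set of finite minima of elements of $\hat T$.

For $X=\Gamma$ and a fixed $D_*\in\RD$, the map $D\mapsto f_{D-D_*}$ identifies $\RD$ with the piecewise-affine functions in $\cH$. This identification respects distances, the functions $\cB_p$ and tropical convexity, and we use it without further comment.

\section{Tropical convexity on average: the exact condition for reduced divisors} \label{S:average}
We weaken \eqref{eq:segment} by replacing the set where a function is smallest with the set where it is below its mean.

\begin{dfn}
A set $T\subseteq\RDP$ is \emph{t-convex on average} if for all distinct $D_1,D_2\in T$ there is a divisor $D\in T$ with
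$$\Gneg(f_{D_1-D})\cup\Gneg(f_{D_2-D})=\Gamma.$$
For any $T$ and $E$, if $\cB(\star-E)$ has exactly one minimizer on $T$, we call it the \emph{$E$-reduced divisor} of $T$ and denote it by $T_E$.
\end{dfn}

A t-convex set is t-convex on average. Indeed, $\Gmin(f_F)\subseteq\Gneg(f_F)$ for $F\neq0$, so by \eqref{eq:segment} any $D\in\tconv(D_1,D_2)\setminus\{D_1,D_2\}$ will do. Hence the following theorem contains \cite[Theorem~5.3]{L13}.

\begin{thm} \label{thm:main}
A set $T\subseteq\RDP$ is t-convex on average if and only if $\cB(\star-E)$ has at most one minimizer on $T$ for every $E\in\RDP$. In particular, a nonempty compact set has an $E$-reduced divisor for every $E\in\RDP$ if and only if it is t-convex on average. For such a compact set $T$, the following hold.
\begin{enumerate}
\item $T_E$ exists for every $E\in\RD$, and it is the only local minimizer of $\cB(\star-E)$ on $T$.
\item The map $E\mapsto T_E$ is continuous, and $T$ is contractible.
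\item A divisor $D_0\in T$ equals $T_E$ if and only if
$$\Gneg(f_{D-D_0})\cap\Gmin(f_{D_0-E})\neq\emptyset\quad\text{for all }D\in T\setminus\{D_0\}.$$
\end{enumerate}
\end{thm}

The next two theorems identify the t-convex sets among the sets that have reduced divisors. The case $L=1$ of the first is a tropical counterpart of a theorem of Phelps \cite{P57}, by which a set with unique nearest points in a Hilbert space is convex if and only if its nearest point map is nonexpansive.

\begin{thm} \label{thm:lipschitz}
Let $T\subseteq\RDP$ be any set such that $T_E$ exists for all $E\in\RDP$. Then $T$ is t-convex if and only if $E\mapsto T_E$ is nonexpansive on $\RDP$. More precisely, if this map is $L$-Lipschitz with $L\geqslant1$, then
\begin{equation} \label{eq:defect}
0\leqslant\cB(D-T_E)+\cB(T_E-E)-\cB(D-E)\leqslant\Big(1-\frac1L\Big)\rho(D,T_E)
\end{equation}
for all $D\in T$ and $E\in\RDP$, and
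\begin{equation} \label{eq:hull}
\rho(E,T_E)\leqslant\Big(1-\frac1L\Big)\diam T\quad\text{for all }E\in\tconv(T).
\end{equation}
For every $\Gamma$, $d>0$ and $L>1$, there is a compact set $T$ satisfying these hypotheses which is not t-convex and attains both upper bounds with nonzero values.
\end{thm}

\begin{thm} \label{thm:Bp}
Let $T\subseteq\RDP$ be nonempty, compact and t-convex on average, and fix $p\in(1,\infty]$. Then $T$ is t-convex if and only if $T_E$ minimizes $\cB_p(\star-E)$ on $T$ for every $E\in\RD$.
\end{thm}

Note that in Theorem~\ref{thm:Bp} the divisor $E$ is not required to be effective. The three theorems are proved in Section~\ref{S:revisit}.

\section{Minimizers of $\cB$-functions} \label{S:minimizers}
In this section $(X,\mu)$ is arbitrary and $T\subseteq\cH$ is nonempty. A \emph{minimizer for} $g\in\cC$ is an element $u\in T$ minimizing $\cB(u-g)$. By \eqref{eq:sup}, this is the same as minimizing $\sup(g-u)$. When the minimizer exists and is unique we denote it by $P(g)$. For example, $P(v)=v$ for $v\in T$.

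Adding a constant to $g$ does not change its minimizers. So for a given minimizer $u$ we may always arrange that $\sup(g-u)=0$, and we then say that $g$ \emph{touches} $u$.

\subsection{Basic properties}
The first lemma is the known description of the projection as a least majorant (cf.\ \cite{CGQ04,L18}). We include a proof because we need it without compactness.

\begin{lem} \label{lem:least}
Let $T$ be t-convex, let $u$ be a minimizer for $g$, and suppose $g$ touches $u$. Then $u$ is the least element of $\{f\in\hat T:f\geqslant g\}$. Consequently $u$ is the only minimizer for $g$, it minimizes $\cB_p(\star-g)$ for all $p$, and $P$ is nonexpansive where it is defined.
\end{lem}
\begin{proof}
Let $g\leqslant f\in\hat T$. Put $k=\min(u,f)$ and $c=\int k\,d\mu$. Then $k-c\in T$, so $0\leqslant\sup(g-k+c)\leqslant c$. Since $k\leqslant u$ and $\int u\,d\mu=0$, this forces $k=u$, that is, $u\leqslant f$.

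Any minimizer $v$ satisfies $v\geqslant g$, hence $v\geqslant u$, hence $v=u$. For an arbitrary $v\in T$, taking $f=v+\sup(g-v)$ gives $\cN(v-g)=f-g\geqslant u-g=\cN(u-g)$. Finally, if $a\leqslant g-g'\leqslant b$ for constants $a$ and $b$, then the least majorants of $g$ and $g'$ in $\hat T$ satisfy the same inequalities. Thus $\|P(g)-P(g')\|\leqslant\|g-g'\|$.
\end{proof}

The second lemma needs no convexity. It reflects the fact that order intervals are geodesic intervals for $\cB$, noted for finite $X$ in \cite{C23}.

\begin{lem} \label{lem:sandwich}
Let $u$ be a minimizer for $g$, and suppose $g$ touches $u$. Then $u$ is a minimizer for every $g'\in\cC$ with $g\leqslant g'\leqslant u$.
\end{lem}
\begin{proof}
For $v\in T$ we have $\sup(g'-v)\geqslant\sup(g-v)\geqslant0\geqslant\sup(g'-u)$.
\end{proof}

\subsection{Uniqueness of minimizers}

\begin{prop} \label{prop:unique}
Let $W\subseteq\cH$ be a t-convex set containing $T$. The following are equivalent.
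\begin{enumerate}
\item Every $g\in W$ has at most one minimizer.
\item For all distinct $u_1,u_2\in T$ there is $u\in T$ with $\inf(u-\min(u_1,u_2))>0$.
\item Every $g\in\cC$ has at most one minimizer.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1), and let $g=\min(u_1,u_2)\in\hat W$. Since $u_1-u_2$ takes both signs, $\sup(g-u_1)=\sup(g-u_2)=0$. As $u_1$ and $u_2$ cannot both be minimizers, some $u\in T$ has $\sup(g-u)<0$. This is (2).

Assume (2), and let $u_1\neq u_2$ be minimizers for $g\in\cC$, with $r=\sup(g-u_i)$. Then $g\leqslant\min(u_1,u_2)+r$. So the element $u$ given by (2) has $\sup(g-u)<r$, a contradiction. Hence (3) holds, and (3) trivially implies (1).
\end{proof}

Part (2) of the next proposition says that $T$ is a \emph{sun} in the sense of approximation theory. Its proof is the fixed point argument of Klee and Vlasov \cite{K61,V73}, applied to the asymmetric norm $\cB$. Part (3) is also modeled on a classical property of suns.

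\begin{prop} \label{prop:sun}
Let $T$ be compact and satisfy the conditions of Proposition~\ref{prop:unique}.
\begin{enumerate}
\item The map $P:\cC\to T$ is everywhere defined and continuous.
\item If $u=P(g)$, then $P(u+\lambda(g-u))=u$ for all $\lambda\geqslant1$.
\item Every local minimizer of $\cB(\star-g)$ on $T$ equals $P(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $\sup(g-u)$ is jointly continuous in $g$ and $u$, so minimizers exist. If $g_n\to g$, then every limit point of $P(g_n)$ is a minimizer for $g$ and so equals $P(g)$. Since $T$ is compact, (1) follows.

For (2), let $Z$ be the closed convex hull of $T$ in $\cH$, in the ordinary sense. It is compact by Mazur's theorem. By Schauder's theorem, the continuous map $y\mapsto P(y+\lambda(g-y))$ from $Z$ to $T\subseteq Z$ has a fixed point $v\in T$. Put $g'=v+\lambda(g-v)$, so that $P(g')=v$. Then
\begin{align*}
\lambda\sup(g-v)=\sup(g'-v)&\leqslant\sup(g'-u)\\
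&\leqslant\sup(g'-g)+\sup(g-u)=(\lambda-1)\sup(g-v)+\sup(g-u).
\end{align*}
Hence $v$ is a minimizer for $g$. So $v=u$, which proves (2).

For (3), let $v$ be a local minimizer. For $0<s\leqslant1$, put $g_s=v+s(g-v)$ and $v_s=P(g_s)$. If $v_s\neq v$, then
$$\sup(g-v_s)\leqslant\sup(g-g_s)+\sup(g_s-v_s)<\sup(g-g_s)+\sup(g_s-v)=\sup(g-v).$$
By (1), $v_s\to P(v)=v$ as $s\to0$. Local minimality therefore gives $v_s=v$ for some $s>0$. Applying (2) to $g_s$ with $\lambda=1/s$ yields $P(g)=v$.
\end{proof}

\subsection{Two ways to detect tropical convexity}

\begin{prop} \label{prop:lipschitz}
Let $W\subseteq\cH$ be a t-convex set containing $T$. Suppose $P$ is defined and $L$-Lipschitz on $W$, where $L\geqslant1$. Let $g\in\hat W$ touch $u=P(g)$. Then every $f\in\hat T$ with $f\geqslant g$ satisfies
$$\sup(u-f)\leqslant(1-1/L)\,\|u-f\|.$$
\end{prop}
\begin{proof}
Put $\delta=\sup(u-f)$ and $\sigma=\sup(f-u)$, so that $\|u-f\|=\delta+\sigma$. We have $\sigma\geqslant\sup(g-u)=0$. The function $g'=\min(u,f)$ lies in $\hat W$ and satisfies $g\leqslant g'\leqslant u$. Hence $P(g')=u$ by Lemma~\ref{lem:sandwich}.

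Now $P(f)$ differs from $f$ by a constant, and $f-g'=(f-u)^+$ takes values in $[0,\sigma]$. Therefore
$$\|u-f\|=\|P(g')-P(f)\|\leqslant L\|g'-f\|\leqslant L\sigma.$$
It follows that $\delta=\|u-f\|-\sigma\leqslant(1-1/L)\|u-f\|$.
\end{proof}

\begin{prop} \label{prop:Bp}
Let $T$ be as in Proposition~\ref{prop:sun} and not t-convex, and let $p\in(1,\infty]$. Then there are $u\in T$, $f\in\hat T$ and $\lambda\geqslant1$ such that the function $g_\lambda=u-\lambda(u-f)^+$ satisfies
$$P(g_\lambda)=u\quad\text{and}\quad\cB_p(f-g_\lambda)<\cB_p(u-g_\lambda).$$
\end{prop}
\begin{proof}
Choose $f_1,f_2\in\hat T$ with $g=\min(f_1,f_2)\notin\hat T$, and let $u=P(g)$. After adding a common constant to $f_1$ and $f_2$, we may assume $g$ touches $u$. Since $g\neq u$, there is $f\in\{f_1,f_2\}$ for which $k=(u-f)^+$ is not identically zero. We have $0\leqslant k\leqslant u-g$. So $\inf k=0$, and
$$u+\lambda(g-u)\leqslant g_\lambda\leqslant u.$$
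Proposition~\ref{prop:sun}~(2) and Lemma~\ref{lem:sandwich} give $P(g_\lambda)=u$ for all $\lambda\geqslant1$.

We have $\cB_p(u-g_\lambda)=\lambda\|k\|_{L^p}$ with $\|k\|_{L^p}>0$. On the other hand,
$$f-g_\lambda=(f-u)^++(\lambda-1)k$$
is a sum of two nonnegative functions whose product is zero. For $p<\infty$ this gives
$$\cB_p(f-g_\lambda)^p\leqslant\|(f-u)^+\|_{L^p}^p+(\lambda-1)^p\|k\|_{L^p}^p.$$
As $p>1$, the difference $\lambda^p-(\lambda-1)^p$ tends to infinity, so the right side is less than $\lambda^p\|k\|_{L^p}^p$ for large $\lambda$. For $p=\infty$ and large $\lambda$, we have $\cB_\infty(f-g_\lambda)\leqslant(\lambda-1)\sup k<\lambda\sup k$.
\end{proof}

\section{A return to sets of divisors} \label{S:revisit}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:lipschitz} and \ref{thm:Bp}}
We apply Section~\ref{S:minimizers} with $X=\Gamma$ and $W=\RDP$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
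Since $\Gamma$ is compact, $\inf(u-\min(u_1,u_2))>0$ holds exactly when $\Gneg(u_1-u)\cup\Gneg(u_2-u)=\Gamma$. So the first assertion is Proposition~\ref{prop:unique}. The second follows because minimizers exist on nonempty compact sets. Statement (1) and the continuity in (2) are contained in Proposition~\ref{prop:sun}. For a fixed $u_0\in T$, the map $(s,u)\mapsto P((1-s)u+su_0)$ contracts $T$ to $u_0$.

For (3), which is a criterion of Kolmogorov type, note that $\cB(F)=-\min f_F$. If $x\in\Gneg(f_{D-D_0})\cap\Gmin(f_{D_0-E})$, then
$$\min f_{D-E}\leqslant f_{D-D_0}(x)+f_{D_0-E}(x)<\min f_{D_0-E},$$
so $\cB(D-E)>\cB(D_0-E)$. This proves sufficiency.

Conversely, let $D_0=T_E$, and suppose the intersection is empty for some $D\in T$. Let $u,v\in\cH$ correspond to $D_0,D$, and put $w=\cN(f_{D_0-E})$. Then $v-u\geqslant0$ wherever $w=0$. Choose a finite vertex set such that $v-u$ and $w$ are affine on all edges. For large $\lambda$, we have $v-u+\lambda w\geqslant0$ at the vertices, and hence everywhere. Thus $g=u-\lambda w$ satisfies $\sup(g-v)\leqslant0=\sup(g-u)$. But $P(u-w)=u$, so $P(g)=u$ by Proposition~\ref{prop:sun}~(2). Hence $v=u$ and $D=D_0$.
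\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lipschitz}}]
If $T$ is t-convex, the projection is nonexpansive by Lemma~\ref{lem:least}. Now suppose only that it is $L$-Lipschitz. Let $u,v\in\cH$ correspond to $T_E,D$, and let $g$ be the function corresponding to $E$, shifted so that it touches $u$. Put $f=v+\sup(g-v)\geqslant g$. By \eqref{eq:sup}, the middle term of \eqref{eq:defect} equals
$$\sup(u-v)-\sup(g-v)=\sup(u-f).$$
It is nonnegative because $g\leqslant u$, and Proposition~\ref{prop:lipschitz} gives the upper bound.

If $E\in\tconv(T)$, then $g=\min(f_1,\ldots,f_n)$ with $f_i\in\hat T$. By Proposition~\ref{prop:lipschitz},
$$\rho(E,T_E)=\sup(u-g)=\max_i\sup(u-f_i)\leqslant(1-1/L)\max_i\|u-f_i\|.$$
This proves \eqref{eq:hull}. For $L=1$ it shows that $\tconv(T)=T$. The extremal sets are constructed in Section~\ref{SS:example}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Bp}}]
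One direction is Lemma~\ref{lem:least}. If $T$ is not t-convex, the function $g_\lambda$ of Proposition~\ref{prop:Bp} is piecewise-affine. Up to a constant, it therefore corresponds to a divisor $E\in\RD$, and $T_E$ does not minimize $\cB_p(\star-E)$.
\end{proof}

\begin{rmk}
Except for Theorem~\ref{thm:main}~(3) and the extremal examples, the three theorems hold with the same proofs for every $(X,\mu)$. One replaces both spaces of divisors by $\cH$ and uses Proposition~\ref{prop:unique}~(2) as the definition of t-convexity on average. In particular, a nonempty compact $T\subseteq\cH$ is t-convex \emph{if and only if}, for each $g$, the minimizer of $\cB_p(\star-g)$ on $T$ is unique and independent of $p\in[1,\infty)$. The ``only if'' part is the theorem of \cite{L18}.
\end{rmk}

\subsection{Extremal examples} \label{SS:example}
Fix $\Gamma$, $d>0$ and $L>1$, and put $\theta=1/L$ and $a=d/4$. Choose two points $q_1,q_2$ inside an edge. Choose $0<\eta<\theta\ltot/4$ so that their closed $\eta$-neighborhoods are disjoint intervals inside that edge. Let $\kappa=a\eta$ and $D_*=2a(q_1)+2a(q_2)$. For $y,z\in[0,\kappa]$, define
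$$F_{y,z}=\min\big(0,\ a\dist(\cdot,q_1)-y,\ a\dist(\cdot,q_2)-z\big),\qquad D_{y,z}=D_*+\Delta F_{y,z}.$$
Then $D_{y,z}$ is $a$ times the sum of the four points $q_1\pm y/a$ and $q_2\pm z/a$, so it is effective. Let
$$T=\{D_{\theta s,s}:0\leqslant s\leqslant\kappa\}.$$
We have $\rho(D_{\theta s,s},D_{\theta t,t})=|s-t|$. So $T$ is compact and $\diam T=\kappa$.

Given $E$, put $g=f_{E-D_*}$, $\alpha=\max g$ and $\beta_i=\max(g-a\dist(\cdot,q_i))\leqslant\alpha$. Since $\int F_{y,z}\,d\mu=-(y^2+z^2)/(a\ltot)$, we get
$$\cB(D_{\theta s,s}-E)=\max(\alpha,\ \beta_1+\theta s,\ \beta_2+s)-\frac{(1+\theta^2)s^2}{a\ltot}.$$
The first term is constant up to $s=\min(L(\alpha-\beta_1),\alpha-\beta_2)$ and has slope at least $\theta$ afterwards. The subtracted term is strictly increasing on $[0,\kappa]$, with slope at most $4\eta/\ltot<\theta$. Hence there is a unique minimizer, at
$$s(E)=\min\big(\kappa,\ L(\alpha-\beta_1),\ \alpha-\beta_2\big).$$
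When $g$ is replaced by $g'$, each of $\alpha,\beta_1,\beta_2$ changes by an amount between $\min(g'-g)$ and $\max(g'-g)$. So $\alpha-\beta_i$ changes by at most $\|g'-g\|$, and $E\mapsto T_E$ is $L$-Lipschitz.

Now take $E=D_{0,(1-\theta)\kappa}$ and $D=D_{\theta\kappa,\kappa}$. Since
$$F_{0,(1-\theta)\kappa}=\min(F_{0,0},\ F_{\theta\kappa,\kappa}+\theta\kappa),$$
we have $E\in\tconv(T)$. This function attains its maximum at $q_1$, so $\alpha=\beta_1$ and $T_E=D_{0,0}$. Therefore $\rho(E,T_E)=(1-\theta)\kappa>0$. Thus equality holds in \eqref{eq:hull}, and $T$ is not t-convex. The middle term of \eqref{eq:defect} is $\max(-F_{\theta\kappa,\kappa}-\theta\kappa)=(1-\theta)\kappa$, so that bound is attained too. This completes the proof of Theorem~\ref{thm:lipschitz}.

\begin{rmk}
For $d=4$, the set $T$ lies in $|2(q_1)+2(q_2)|$. So on every metric graph, Theorem~\ref{thm:main} covers more sets than \cite[Theorem~5.3]{L13} even inside complete linear systems.
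\end{rmk}

\section{Canonical projections onto complete linear systems} \label{S:games}
In this section, $\Gamma$ is given by a connected loopless multigraph with vertex set $V$, a list of $m$ edges, and rational edge lengths $\ell_e>0$. Input divisors have rational coefficients and are supported on $V$; any rational points can first be added to $V$. All numbers are written in binary. We consider two problems.
\begin{itemize}
\item \textsc{Reduction}: given a $\mZ$-divisor $D$ of degree $d>0$ with $|D|\neq\emptyset$, and $E\in\RDP$, compute $|D|_E$.
\item \textsc{Effectivity}: given a $\mZ$-divisor $D$, decide whether $|D|\neq\emptyset$.
\end{itemize}

In a \emph{mean-payoff game}, two players move a token forever along a finite digraph with integer weights, each choosing the move at the vertices that player owns. To \emph{solve} the game is to decide whether the maximizing player can force a nonnegative long-run average weight from a given vertex.

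\begin{thm} \label{thm:games}
\textsc{Reduction}, \textsc{Effectivity} and solving mean-payoff games are equivalent under polynomial-time Turing reductions. This remains true if \textsc{Reduction} is restricted to effective $D$ and to $E=d\cdot(q)$, that is, to conventional $q$-reduced divisors.
\end{thm}

We use the games only through the following known result. An \emph{atom} is an inequality $y_i\geqslant\min(y_j,y_k)+c$ with $c\in\mZ$, where $j=k$ is allowed. \emph{Deciding whether a finite system of atoms has a solution is polynomial-time equivalent to solving mean-payoff games} \cite{AM09}; see also \cite{AGG12}. Up to a change of sign, this is the max-atom problem of \cite{BNR08}. Rounding down a real solution gives an integer solution, so it does not matter which kind we ask for.

\begin{rmk}
The link between tropical polyhedra and mean-payoff games is due to Akian, Gaubert and Guterman \cite{AGG12}, and Amini, Gaubert and Gierczak \cite{AGG} relate tropical independence of rational functions to stochastic games. Two difficulties are specific to $|D|$. It comes with no short list of generators or tropical inequalities, and its slopes range over exponentially many values. In the other direction, an edge of $\Gamma$ affects both of its ends, whereas an atom is directed.
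\end{rmk}

\subsection{Admissible vectors}
Fix a $\mZ$-divisor $D$ supported on $V$. For $x\in\mR^V$ and an edge $e$ oriented from $u$ to $v$, put $s_e(x)=(x_v-x_u)/\ell_e$. We say $x$ is \emph{admissible at $u$} if
$$\sum_{e\text{ leaving }u}\lceil s_e(x)\rceil\leqslant D(u),$$
where the sum is over all edges at $u$, oriented away from $u$. We say $x$ is \emph{admissible} if this holds at every vertex. Adding a constant to $x$ changes nothing. Since the ceiling is monotone,
\begin{equation} \label{eq:min}
\text{if $x$ is admissible at $u$ and $x_u\leqslant x'_u$, then $\min(x,x')$ is admissible at $u$.}
\end{equation}
Define a rational function $f^x$ whose value on $e$ at distance $t$ from $u$ is
$$\min\big(x_u+\lceil s_e(x)\rceil t,\ x_v-\lfloor s_e(x)\rfloor(\ell_e-t)\big).$$
It extends $x$, is concave on edges, and has outgoing slope $\lceil s_e(x)\rceil$ along each oriented edge $e$. So $D+\Delta f^x$ has zero or one chips inside each edge, and it is effective if and only if $x$ is admissible.

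\begin{lem} \label{lem:admissible}
If $f$ is rational and $D+\Delta f\geqslant0$, then $x=f|_V$ is admissible and $f\geqslant f^x$. In particular, $|D|\neq\emptyset$ if and only if there is an admissible vector.
\end{lem}
\begin{proof}
The function $f$ is concave on each edge $e$. So its initial slope is an integer not less than $s=s_e(x)$, and $x$ is admissible. If $f(t)<x_u+\lceil s\rceil t$ at some point of $e$, then all slopes of $f$ after $t$ are at most $\lceil s\rceil-1\leqslant\lfloor s\rfloor$. Hence $f(t)\geqslant x_v-\lfloor s\rfloor(\ell_e-t)$.
\end{proof}

\subsection{From reduced divisors to games}
Consider an instance of \textsc{Reduction}. Let $g$ be the solution of $\Delta g=E-D$ vanishing at a chosen vertex. It is affine on edges, and its vertex values $g_u$ are rational numbers computable in polynomial time by linear algebra.

By Lemma~\ref{lem:least}, $|D|_E=D+\Delta f$, where $f$ is the least rational function with $D+\Delta f\geqslant0$ and $f\geqslant g$. By concavity, $x\geqslant g|_V$ implies $f^x\geqslant g$. So Lemma~\ref{lem:admissible} shows that $f=f^{x^*}$, where $x^*$ is the least admissible vector with $x^*\geqslant g|_V$.

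The next bound depends on neither the degree nor the lengths. Comparison with the real solution of the Laplace equation is also the starting point of the algorithm of \cite{BS13}.

\begin{lem} \label{lem:slopes}
All slopes of $w=f^{x^*}-g$ are at most $3m$ in absolute value.
\end{lem}
\begin{proof}
Write $D'=|D|_E$, and let $u$ be a vertex with $w(u)>0$. Lowering $x^*_u$ slightly raises each $\lceil s_e\rceil$ with $e$ leaving $u$ by at most one, and raises no other $\lceil s_e\rceil$. By minimality of $x^*$ the result is not admissible, so $D'(u)<\val(u)$. Hence $D'$ has at most $2m+m$ chips on $\{w>0\}$.

Let $t>0$ differ from the values of $w$ at vertices and break points. The sum of the absolute slopes of $w$ at the points of $\{w=t\}$ equals the degree of $\Delta w=D'-E$ on $\{w>t\}$. This is at most $3m$, as $E$ is effective. Since $w\geqslant0$, every segment on which $w$ has nonzero slope meets such a level set.
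\end{proof}

\begin{prop} \label{prop:upper}
\textsc{Reduction} can be solved in polynomial time with an oracle for the solvability of systems of atoms.
\end{prop}
\begin{proof}
For each oriented edge $e$, put $a_e=\lceil s_e(g|_V)\rceil-3m$ and $b_e=a_e+6m$. By Lemma~\ref{lem:slopes}, $a_e\leqslant\lceil s_e(x^*)\rceil\leqslant b_e$. Let $k_u=D(u)-\sum_{e\text{ leaving }u}a_e$. Impose the following conditions on $x$, for each $u\in V$:
\begin{enumerate}
\item $x_u\geqslant g_u$;
\item $x_u\geqslant x_v-b_e\ell_e$ for each edge $e$ from $u$ to a vertex $v$;
\item among the $6m\val(u)$ numbers $x_v-j\ell_e$, for $e$ as in (2) and integers $a_e\leqslant j<b_e$, at most $k_u$ exceed $x_u$.
\end{enumerate}
Condition (2) says $\lceil s_e(x)\rceil\leqslant b_e$. When it holds, the edge $e$ contributes $(\lceil s_e(x)\rceil-a_e)^+$ to the count in (3). So every solution is admissible, and $x^*$ is a solution. Thus $x^*$ is the least solution, and $k_u\geqslant0$.

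Condition (3) is empty if $k_u\geqslant6m\val(u)$. Otherwise it says that $x_u$ is at least the $(k_u+1)$-st largest of the listed numbers. Bubble sort computes this number by a circuit with polynomially many binary $\min$ and $\max$ gates. Introduce a variable for each input of the circuit, required to be at least the corresponding $x_v-j\ell_e$. Introduce a variable for each gate, required to be at least the minimum, respectively the maximum, of the two variables feeding it. Require $x_u$ to be at least the output variable. The gates are monotone, so these requirements can be met exactly when (3) holds.

Finally, add a variable $o$ and replace (1) by $x_u\geqslant o+g_u$. After scaling by a common denominator $Q$ of all $g_u$ and $\ell_e$, we have a system of atoms of polynomial size, in which a $\max$ gate takes two atoms. Rounding down preserves its solutions, so $Qx^*$ is integral.

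For $t\in Q^{-1}\mZ$, the system together with $o\geqslant x_u-t$ is solvable if and only if $x^*_u\leqslant t$. Since $\min w=0$, Lemma~\ref{lem:slopes} gives $g_u\leqslant x^*_u\leqslant g_u+3m\ltot$. Binary search therefore finds $x^*$ with polynomially many oracle calls, and we output $D+\Delta f^{x^*}$.
\end{proof}

\subsection{From games to reduced divisors}

\begin{prop} \label{prop:lower}
From a system $\Sigma$ of atoms one can construct in polynomial time a metric graph with integer lengths and a $\mZ$-divisor $D$, such that $\Sigma$ is solvable if and only if $|D|\neq\emptyset$. One can also construct a vertex $q$, an integer $K>0$ and an effective divisor linearly equivalent to $D+K\cdot(q)$.
\end{prop}
\begin{proof}
Let $\Sigma$ have variables $y_1,\ldots,y_n$ and constants of absolute value at most $C$, where $C\geqslant2$. Put $R=nC$. Given a solution, sort its values and shorten every gap longer than $C$ to length $C$. This preserves each valid inequality $y_i\geqslant y_j+c$ with $|c|\leqslant C$. So if $\Sigma$ is solvable, it has a solution with values in $[0,R-1]$.

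\emph{Step 1: a normal form.} The \emph{nodes} are a symbol $q$, the indices $1,\ldots,n$, and the atoms of $\Sigma$. Each node has one variable and one condition:
\begin{align*}
y_q&\geqslant\max_{1\leqslant i\leqslant n}(y_i-R+1),\\
y_i&\geqslant\max\big(\{y_q\}\cup\{y_\alpha:\alpha\text{ is an atom with left side }y_i\}\big),\\
y_\alpha&\geqslant\min\big(\max(y_q,y_j+c),\ \max(y_q,y_k+c),\ y_q+R\big),
\end{align*}
where in the last line $\alpha$ is the atom $y_i\geqslant\min(y_j,y_k)+c$. The right side at a node $v$ is a minimum of $k(v)\in\{1,3\}$ \emph{clauses}. Each clause is a maximum of \emph{terms} $y_{v'}+c'$ with $|c'|\leqslant R$. We record three properties.
\begin{enumerate}
\item[(a)] The condition at a node $v\neq q$ implies $y_v\geqslant y_q$.
\item[(b)] If $\Sigma$ is solvable, all conditions can be met with values in $[0,R]$: take a solution in $[0,R-1]$, $y_q=0$, and $y_\alpha$ equal to the left side of $\alpha$. Conversely, if all conditions hold, then $y_\alpha\leqslant y_i<y_q+R$. So one of the first two clauses of $\alpha$ is at most $y_i$, and $\Sigma$ holds.
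\item[(c)] The values $y_q=0$ and $y_v=R$ for $v\neq q$ meet the conditions at all nodes other than $q$.
\end{enumerate}

\emph{Step 2: the graph.} Let $t(v)$ be the number of terms, in all clauses, that involve $y_v$. Put $K=1+\max_vt(v)$ and $M=5R$. The vertex set $V$ consists of the nodes and one vertex for each clause of each node. A clause $z$ of a node $v$ is joined
\begin{itemize}
\item to $v$ by $K$ parallel edges of length $M$, said to have \emph{offset} $0$, and
\item to $v'$ by one edge of length $M-c$, said to have offset $c$, for each term $y_{v'}+c$ of $z$.
\end{itemize}
Every clause is adjacent to $q$, so the graph is connected. Define
$$D(z)=\val(z)\ \text{ for clauses }z,\qquad D(v)=k(v)K-1-\val(v)\ \text{ for nodes }v.$$
To $y\in\mR^V$ we associate the vector $x$ with $x_z=y_z$ on clauses and $x_v=M+y_v$ on nodes. We call $y$ admissible at a vertex if $x$ is.

\emph{Step 3: admissibility in the box $[-1,2R]^V$.} Let $y$ lie in this box, and let $e$ be an edge of offset $c$ from a clause $z$ to a node $v$. Then
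$$s_e(x)=1+\frac{y_v+c-y_z}{M-c},\qquad|y_v+c-y_z|\leqslant3R+1<4R\leqslant M-c.$$
Writing $[\,\cdot\,]$ for the indicator of an inequality, we obtain
$$\lceil s_e(x)\rceil=1+[y_v+c>y_z],\qquad\lceil-s_e(x)\rceil=-1+[y_z>y_v+c].$$
This has two consequences.
\begin{enumerate}
\item[(i)] $y$ is admissible at a clause $z$ of $v$ if and only if $y_z$ is at least $y_v$ and at least every term of $z$.
\item[(ii)] $y$ is admissible at a node $v$ if and only if $y_z\leqslant y_v$ for some clause $z$ of $v$.
\end{enumerate}
The first is immediate. For the second, admissibility at $v$ means that at most $k(v)K-1$ edges at $v$ have $y_z>y_v+c$. If $y_z>y_v$ for all clauses $z$ of $v$, there are at least $k(v)K$ such edges. Otherwise there are at most $(k(v)-1)K+t(v)\leqslant k(v)K-1$.

So in the box, admissibility at $v$ and at its clauses implies the condition at $v$. Conversely, suppose values in $[0,R]$ are given on the nodes. For each clause $z$ of a node $v$, let $y_z\in[0,2R]$ be the maximum of $y_v$ and the terms of $z$. The resulting vector is admissible at all clauses, and at every node whose condition holds.

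By (b) and Lemma~\ref{lem:admissible}, it follows that $|D|\neq\emptyset$ if $\Sigma$ is solvable. From (c) we get, for any $\Sigma$, a vector $y^\circ\in[0,2R]^V$ with $y^\circ_q=0$ which is admissible away from $q$.

\emph{Step 4: moving a solution into the box.} Suppose $|D|\neq\emptyset$, and take an admissible $y\in\mR^V$ with $y_q=0$. By \eqref{eq:min}, $y'=\min(y,y^\circ)$ is admissible everywhere, including at $q$. Also $y'\leqslant2R$.

Suppose $\min y'<0$. Choose $\tau\geqslant0$ with $\tau+\min y'\in[-1,0)$, and put $y''=\min(y'+\tau,y^\circ)$. Then $y''$ lies in the box, is admissible away from $q$, and has $y''_q=0$. By Step 3 and (a), $y''$ is nonnegative on nodes. By (i), it is then nonnegative on clauses. This contradicts the choice of $\tau$.

Hence $y'$ lies in the box. By Step 3 it meets all conditions, and $\Sigma$ is solvable by (b).

For the last assertion, let $x^\circ$ be associated to $y^\circ$. By Step 3, $\lceil s_e(x^\circ)\rceil\leqslant0$ for every edge $e$ leaving $q$. Since $\val(q)=K+t(q)$, we also have $D(q)+K=K-1-t(q)\geqslant0$. So $D+K\cdot(q)+\Delta f^{x^\circ}$ is effective.
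\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:games}}]
Recall that in a nonempty system $|D'|$ of degree $d$, the divisor $|D'|_{d\cdot(q)}$ has the largest coefficient at $q$. Indeed, for $F\in|D'|$ the function $\cN(f_{F-d\cdot(q)})$ has nonnegative Laplacian away from $q$, so it vanishes at $q$. By Lemma~\ref{lem:least}, the reduced divisor gives the least of these functions, and hence the least outgoing slopes at $q$. Therefore, if $N\geqslant0$ and $|D+N\cdot(q)|\neq\emptyset$, then $|D|\neq\emptyset$ exactly when the $q$-reduced divisor of $|D+N\cdot(q)|$ has at least $N$ chips at $q$.

By Riemann--Roch \cite{GK08,MZ08}, a divisor whose degree is at least the genus has a nonempty linear system. Taking $N=m+|\deg D|$ thus reduces \textsc{Effectivity} to \textsc{Reduction}. Propositions~\ref{prop:upper} and~\ref{prop:lower} close the cycle of reductions.

For the restricted problem, use $N=K$ and the effective divisor given by Proposition~\ref{prop:lower}. If its degree is zero, then $\deg D<0$ and $|D|=\emptyset$. Otherwise its $q$-reduced divisor decides whether $\Sigma$ is solvable.
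\end{proof}

\begin{rmk}
By Theorem~\ref{thm:games}, any polynomial or quasipolynomial algorithm for mean-payoff games yields one for reduced divisors on metric graphs, and conversely. The preprint \cite{O26} gives a deterministic algorithm for the games using $2^{O(\log^2N)}$ bit operations on inputs of size $N$. Granting that result, the same bound holds for \textsc{Reduction} and \textsc{Effectivity}. A polynomial bound, such as the title of the preprint \cite{SP26} announces, would carry over in the same way. We have not verified these preprints, and none of our theorems depends on them.
\end{rmk}

\end{document}
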